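# The balanced state of spatially extended Hawkes networks on random graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $N$ spiking neurons on a frozen spatial random graph with degrees of order $K$ and synaptic weights of order $K^{-1/2}$. Each neuron receives excitatory and inhibitory inputs of diverging size $\sqrt K$. We prove that, under a linear stability condition, the network converges to the balanced state predicted in theoretical neuroscience. The firing rates solve a linear integral equation, the inputs become Gaussian processes with a self-consistent covariance, and the neurons become asymptotically independent. The result is quantitative and holds for every sequence $K\to\infty$ with $K\le N$, including connectivity kernels of infinite rank.

## 1. Introduction

Chevallier, Duarte, Löcherbach and Ost [1] derived the neural field equation from Hawkes processes with synaptic weights of order $1/N$. In that scaling the input to a neuron becomes deterministic, whereas the inputs of cortical neurons fluctuate strongly.

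The standard explanation of these fluctuations is the *balanced state* of van Vreeswijk and Sompolinsky [2]. With $K$ synapses of size $K^{-1/2}$ per neuron, excitation and inhibition should cancel dynamically, leaving fluctuations of order one. Their analysis concerns binary neurons in the extremely dilute regime. Renart et al. [3] predicted asynchrony on dense graphs as well. Lerchner et al. [4] formulated the self-consistent Gaussian theory for spiking neurons, and Rosenbaum and Doiron [5] found the spatial balance equation. These derivations are at the level of theoretical physics.

### Previous rigorous results

* **Weak synapses.** The theory of [1] has been extended to fluctuations [6] and to random graphs [7]. See also [8] for sparse integrate-and-fire networks. The total synaptic input stays bounded in these works.
* **Strong coupling without a random graph.** MacLaurin and Vilanova [9, 10] proved balanced limits for all-to-all networks under a stability condition. Their spatial result [10] assumes a kernel of finite rank. Quiñinao and Touboul [11] state a related conjecture and prove a special case. In [12], centred weights of order $N^{-1/2}$ are redrawn at each spike.
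* **Frozen disorder without a diverging mean.** Gaussian limits for diffusions with dense random couplings go back to Ben Arous and Guionnet [13]. Universality is due to Dembo, Lubetzky and Zeitouni [14], with recent advances by Arnese and Hu [15] and Touboul [16]. The couplings there have mean zero or $O(1/N)$ and variance of order $1/N$, with uniformly light tails on that scale. This excludes sparse graphs and purely excitatory or inhibitory neurons.

### What is new

A balanced network has both frozen disorder and a diverging mean interaction. Theorem 1 treats the two together, from arbitrarily slowly growing degrees up to dense graphs. Theorem 2 constructs the limit and gives explicit stability criteria. To my knowledge, this is the first proof of the balanced state for spiking networks on frozen random graphs in this range, even without spatial structure.

The proof has three steps.

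1. We integrate out the graph by Bayes' formula. Averaging the disorder row by row goes back to [13], and a filtering approach for diffusions appears in [15]. Here a Lindeberg estimate for posterior expectations gives an error $K^{-1/2}$ at any sparsity.
2. An energy estimate in a reproducing kernel space absorbs the factor $\sqrt K$ that multiplies every error.
3. On dense graphs this energy is bounded but not small. A relaxation estimate on the time scale $K^{-1/2}$, which needs no spectral gap, closes the argument.

The time horizon is fixed and the firing rate function is smooth and bounded. Hard thresholds and transmission delays are not treated. The spatial criteria of Theorem 2 cover kernels with polynomially decaying spectrum, such as exponential kernels, but not Gaussian-shaped kernels.

## 2. Model and results

### 2.1 The network

Fix $T>0$, $\alpha\ge0$, a compact subset $X$ of a Euclidean space, and a probability measure $\rho$ with support $X$. A point of $X$ records the location and the type of a neuron. Let $K=K_N\to\infty$ with $K\le N$.

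The positions $x_1,\dots,x_N$ are i.i.d. with law $\rho$. Given the positions, the weights $J_{ij}$ are independent, the law of $J_{ij}$ depends only on $(N,x_i,x_j)$, and

$$
\mathbb E J_{ij}=\frac{\sqrt K}{N}\,w(x_i,x_j),\qquad \operatorname{Var}J_{ij}=\frac{\sigma^2(x_i,x_j)}{N},\qquad |J_{ij}|\le \frac{C}{\sqrt K}. \tag{2.1}
$$

Here $w$ is continuous and $\sigma^2$ is Hölder continuous.

The main example is the random graph in which $J_{ij}=\mathsf j(x_i,x_j)/\sqrt K$ with probability $\kappa(x_i,x_j)K/N$, and $J_{ij}=0$ otherwise. Then $w=\mathsf j\kappa$ and $\sigma^2=\mathsf j^2\kappa(1-\kappa K/N)$. The sign of $\mathsf j(x,y)$ may be fixed by the type of $y$, as Dale's law requires.

The spike train $Z_i$ has intensity $f(x_i,U_i(t-)+R_i(t))$, where

$$
U_i(t)=e^{-\alpha t}u_0(x_i)+\sqrt K\int_0^te^{-\alpha(t-s)}I_s(x_i)\,ds+\sum_{j=1}^N J_{ij}S_j(t),
$$

$$
S_j(t)=\int_{[0,t]}e^{-\alpha(t-s)}dZ_j(s),\qquad R_i(t)=\int_{[0,t)}h(t-s)\,dZ_i(s).
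$$

The function $I$ is an external input. The Lipschitz kernel $h$ models reset or adaptation. The choice $h=0$ gives the Hawkes neurons of [1]. The choice $h(t)=-h_0e^{-\alpha t}$ gives leaky integrate-and-fire neurons with escape noise and subtractive reset.

We assume that $f:X\times\mathbb R\to(0,\infty)$ is bounded and continuous, with continuous derivatives satisfying

$$
|\partial_u^kf|\le Cf,\qquad k=1,2,3. \tag{2.2}
$$

The logistic sigmoid is an example.

Write $w_y=w(\cdot,y)$ and $Wg=\int w_y\,g(y)\,\rho(dy)$. The norm of $L^2(\rho)$ is $\|\cdot\|_2$. The *mean input field* is

$$
m^N_t=e^{-\alpha t}u_0+\sqrt K\Big(\int_0^te^{-\alpha(t-s)}I_s\,ds+\frac1N\sum_jw_{x_j}S_j(t)\Big). \tag{2.3}
$$

A priori it is of order $\sqrt K$.

### 2.2 The balanced field equations

Let $m_t(x)$ be a bounded measurable function and $\Gamma(x;s,t)$ a bounded measurable family of covariances. The *effective neuron* at $x$ receives a Gaussian process $U$ with mean $m_\cdot(x)$ and covariance $\Gamma(x;\cdot,\cdot)$. Its spike train $Z$ has intensity $f(x,U(t)+R(t))$, with $R$ and $S$ defined from $Z$ as above. Denote its expectation by $\mathsf E_x$, and set

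$$
\Phi_t(x,z)=\mathsf E_xf(x,U(t)+R(t)+z),\qquad r_t(x)=\Phi_t(x,0),\qquad a_t(x)=\partial_z\Phi_t(x,0).
$$

Thus $r$ is the firing rate and $a$ is the gain.

We call $(m,\Gamma)$ a **balanced solution** if, for some $q\in L^\infty(0,T;L^2(\rho))$,

$$
I_t+Wr_t=0, \tag{B1}
$$

$$
\Gamma(x;s,t)=\int\sigma^2(x,y)\,\mathsf E_y[S(s)S(t)]\,\rho(dy), \tag{B2}
$$

$$
m_t=e^{-\alpha t}m_0+\int_0^te^{-\alpha(t-s)}Wq_s\,ds. \tag{B3}
$$

When $W$ is injective, the linear equation (B1) determines the rates independently of $f$, and (B3) is a regularity condition on $m$.

Let $H$ be a Hilbert space of functions on $X$ with a continuous reproducing kernel, such that $y\mapsto w_y$ is continuous into $H$. Write $\langle\cdot,\cdot\rangle$ for its inner product, and define $k_x\in H$ by $v(x)=\langle v,k_x\rangle$. By the Arzelà–Ascoli theorem, $H$ embeds compactly in $C(X)$.

A balanced solution is **stable** if there is a Lipschitz family of self-adjoint operators $P_t$ on $H$, with $0<c\le P_t\le C$, such that

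$$
\langle P_tv,W(a_tv)\rangle\le-c_0\|v\|_2^2,\qquad |\langle P_tv,Wg\rangle|\le C\|v\|_2\|g\|_2 \tag{S}
$$

for some $c_0>0$ and all $t\le T$, $v\in H$ and $g\in L^2(\rho)$. This is Lyapunov's condition for the linearization at $0$ of the *fast equation*

$$
v'=F_t(v),\qquad F_t(v)=W\big(\Phi_t(\cdot,v(\cdot))-r_t\big), \tag{2.4}
$$

in which $t$ is frozen. The map $F_t$ is globally Lipschitz on $H$.

**Conventions.** As in the main example, $\sigma^2$ may depend on $N$. Then $m,\Gamma,q,P$ and $u_0$ may depend on $N$ too, and all bounds in the hypotheses are required to be uniform in $N$. Constants never depend on $N$. The notation $Y_N=O_P(y_N)$ means that $Y_N/y_N$ is tight, and $Y_N=o_P(y_N)$ means that this ratio tends to $0$ in probability.

### 2.3 Results

**Theorem 1.** *Let $(m,\Gamma)$ be a stable balanced solution. There is $\eta_0>0$ such that the following holds. Suppose that $\delta_0=u_0-m_0$ is bounded in $H$. Suppose also that the solution of $v'=F_0(v)$, $v(0)=\delta_0$, satisfies $\|v(L_0)\|_H\le\eta_0$ for some fixed $L_0\ge0$. Put*

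$$
\theta^2=\frac1K+\frac{\sqrt K}{N}+\frac{\|\delta_0\|_H^2}{\sqrt K}.
$$

**(a) Balance.** *For every $t_*>0$,*

$$
\int_0^T\|m^N_t-m_t\|_2^2\,dt=O_P(\theta^2),\qquad \sup_{t_*\le t\le T}\|m^N_t-m_t\|_\infty=o_P(1).
$$

**(b) Spike trains.** *For every measurable $G$ with $|G(x,Z)|\le C(1+Z(T))^2$,*

$$
\frac1N\sum_iG(x_i,Z_i)=\int\mathsf E_xG(x,Z)\,\rho(dx)+O_P(\theta).
$$

**(c) Gaussian inputs.** *Let $s_1,\dots,s_k\in(0,T]$. Let $G(x,Z,u)$ be bounded, measurable and $C^3$ in $u\in\mathbb R^k$, with bounded derivatives. Then*

$$
\frac1N\sum_iG\big(x_i,Z_i,(U_i(s_l))_{l}\big)=\int\mathsf E_xG\big(x,Z,(U(s_l))_{l}\big)\rho(dx)+o_P(1).
$$

**(d) Independence.** *For fixed $k$, the total variation distance between the law of $(x_i,Z_i)_{i\le k}$ and that of $k$ independent effective neurons with $\rho$-distributed positions tends to $0$.*

Probabilities include the randomness of the graph. By Markov's inequality, (a)–(c) also hold conditionally on the positions and weights, outside a set of realizations of small probability. Statement (d) concerns the averaged law.

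The hypothesis on $u_0$ covers every fixed initial condition in the basin of attraction of the fast equation. Balance is therefore produced by the dynamics and needs no tuning of the initial state.

Combining (a), (2.3) and (B1) gives, uniformly on $[t_*,T]\times X$,

$$
\frac1N\sum_jw_{x_j}S_j(t)=\int_0^te^{-\alpha(t-s)}Wr_s\,ds+\frac{m_t-e^{-\alpha t}u_0}{\sqrt K}+o_P(K^{-1/2}). \tag{2.5}
$$

This has two consequences.

* If $K\asymp N$, the population activity in (2.5) fluctuates by $o_P(N^{-1/2})$, which is less than for independent neurons. This is the cancellation of population fluctuations predicted in [3].
* If $\delta_0=0$ and $K\le N^{2/3}$, then $\theta\asymp K^{-1/2}$. The rate in (b) is then optimal whenever $m_t-e^{-\alpha t}u_0$ stays away from zero at some $(t,x)$.

The second theorem verifies the hypotheses of the first.

**Theorem 2.** *Assume $\partial_uf>0$. Let $I_t=-Wr_t$, where $r$ is continuous, uniformly Lipschitz in $t$, and satisfies $f(x,-u_*)\le r_t(x)\le f(x,u_*)$ for some $u_*$. Then there is a unique bounded pair $(m,\Gamma)$ that satisfies (B2) and has rate $r$. Its gain satisfies $0<a_-\le a\le a_+$, where $a_\pm$ depend on the weights only through an upper bound for $\sigma^2$.*

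**(1) Finitely many populations.** *Let $X$ be finite and $W$ invertible. Then $(m,\Gamma)$ is a balanced solution. It is stable if all eigenvalues of $W\operatorname{diag}(a_t)$, $t\le T$, have real part at most $-c<0$.*

**(2) Excitatory–inhibitory fields.** *Let $X=\mathbb T^d\times\{E,I\}$ with uniform $\rho$, and let $h=0$. Let $f$ depend on $x$ only through the type, and be smooth with bounded derivatives. Let $w$ and $\sigma^2$ be translation invariant. Fix $s>d/2$ and an even positive sequence $\mu_\nu\asymp(1+|\nu|^2)^{-s}$, $\nu\in\mathbb Z^d$. Assume that:*

* *$W$ has Fourier multiplier $\mu_\nu M_\nu$, where the $2\times2$ matrices $M_\nu$ and $M_\nu^{-1}$ are bounded;*
* *the Fourier coefficients of $\sigma^2$ are $O(\mu_\nu)$;*
* *$t\mapsto r_t$ is Lipschitz into the Sobolev space $H^{2s}$.*

*Then $(m,\Gamma)$ is a balanced solution. It is stable, with $H=H^s$, in each of the following cases.*

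*(i) $M_\nu=\begin{pmatrix}M_{EE}&-M_{EI}\\ M_{IE}&-M_{II}\end{pmatrix}$ for all $\nu$, with positive $M_{AB}$ and positive determinant, and*

$$
M_{II}^2\,a_t(z,I)-M_{EI}M_{IE}\,a_t(z,E)\ge c>0\qquad(t\le T,\ z\in\mathbb T^d).
$$

*(ii) The rates depend only on time and type, and all eigenvalues of all the matrices $M_\nu\operatorname{diag}(a_t)$ have real part at most $-c<0$.*

For a single inhibitory population, stability is automatic and every $u_0$ is allowed in Theorem 1.

The kernel assumptions in (2) hold for the random graph on the circle with a periodized exponential profile $\kappa$ and an invertible matrix of weights between types. Here $s=1$, and $\kappa^2$ also has Fourier coefficients $O(\mu_\nu)$. For given $r$, the inequality in (i) holds whenever the excitatory weights are multiplied by a sufficiently small fixed constant. Case (ii) allows different ranges for excitation and inhibition.

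## 3. Comparison estimates

Put $\Lambda=2\sup f$. We construct each neuron from an independent Poisson clock of rate $\Lambda$, with counting process $n_i(t)$. At each ring the neuron spikes with probability equal to its intensity divided by $\Lambda$. The effective neuron is constructed in the same way, so only finitely many values of its input are ever used.

A *history* $\omega$ consists of a position $x$, ring times $t_1<\dots<t_n$, and marks $b_k\in\{0,1\}$ indicating the spikes. The likelihood of the marks, given inputs $u_1,\dots,u_n$ at the ring times, is

$$
\ell_\omega(u)=\prod_{k=1}^np_k^{b_k}(1-p_k)^{1-b_k},\qquad p_k=\Lambda^{-1}f(x,u_k+R_\omega(t_k)).
$$

These likelihoods sum to $1$ over the marks. Each factor involves one variable, and $1-p_k\ge1/2$. Hence (2.2) gives

$$
|\partial^\gamma\ell_\omega|\le C\ell_\omega\qquad(|\gamma|\le3), \tag{3.1}
$$

with $C$ independent of $\omega$ and of $n$.

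We use the Gaussian interpolation formula. If $V_\lambda$ is Gaussian with mean $\mu_\lambda$ and covariance $\Sigma_\lambda$ affine in $\lambda$, and $g\in C_b^2$, then

$$
\frac{d}{d\lambda}\mathbb Eg(V_\lambda)=\sum_k\dot\mu_k\,\mathbb E\partial_kg(V_\lambda)+\frac12\sum_{k,l}\dot\Sigma_{kl}\,\mathbb E\partial_{kl}g(V_\lambda). \tag{3.2}
$$

Regard $\ell=\ell_\omega$ as a function of the first $n$ coordinates of $\mathbb R^D$, where $D\ge n$. For a random vector $V$ in $\mathbb R^D$ put

$$
[\psi]_V=\frac{\mathbb E\,\psi(V)\ell(V)}{\mathbb E\,\ell(V)}.
$$

**Lemma 3.** *Suppose that $\psi$ and its partial derivatives up to order three are bounded by $1$. The following bounds hold with $C$ independent of $\omega$ and $D$.*

*(i) For deterministic $z$, $\ |[\psi]_{V+z}-[\psi]_V|\le C|z|_1$.*

*(ii) If $V,V'$ are Gaussian with equal means and covariances $\Sigma,\Sigma'$, then*

$$
|[\psi]_V-[\psi]_{V'}|\le CD^2\max_{k,l}|\Sigma_{kl}-\Sigma'_{kl}|.
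$$

*(iii) Let $V=\mu+\sum_jY_js_j$ with deterministic $\mu,s_j\in\mathbb R^D$. Suppose the $Y_j$ are independent and centred, with variances $v_j$ and $|Y_j|\le\beta$. If $V'$ is Gaussian with the same mean and covariance as $V$, then*

$$
|[\psi]_V-[\psi]_{V'}|\le C\beta\sum_jv_j|s_j|_1^3\,e^{C\beta|s_j|_1}.
$$

*Proof.* By (3.1), all derivatives of $\ell$ and $\psi\ell$ up to order three are bounded by $C\ell$. Differentiating the quotient gives (i), and together with (3.2) it gives (ii).

For (iii), replace the $Y_j$ one at a time by independent centred Gaussians of the same variance. Consider one step, replacing $Y$ by $Y'$, with variance $v\le\beta^2$ and direction $s$. Write $|s|=|s|_1$.

If $|s|\sqrt v>1$, the change is at most $2\le2\beta v|s|^3$.

Otherwise, let $V_0$ be the sum of the other terms, and put

$$
A(y)=\mathbb E(\psi\ell)(V_0+ys),\qquad B(y)=\mathbb E\ell(V_0+ys).
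$$

By (3.1),

$$
e^{-C|s||y|}\le \frac{B(y)}{B(0)}\le e^{C|s||y|},\qquad |A'''|+|B'''|\le C|s|^3B.
$$

Jensen's inequality gives $\mathbb EB(Y)\ge B(0)e^{-C|s|\sqrt v}\ge cB(0)$. The first two moments of $Y$ and $Y'$ agree, so Taylor's formula gives

$$
|\mathbb EA(Y)-\mathbb EA(Y')|+|\mathbb EB(Y)-\mathbb EB(Y')|\le CB(0)|s|^3\big(\beta v\,e^{C\beta|s|}+v^{3/2}\big).
$$

Since $|A|\le B$, the change in the quotient is at most the left side divided by $\mathbb EB(Y)$. Use $v^{3/2}\le\beta v$ and sum over the steps. ∎

For the effective neuron, define

$$
\Psi_t(x,u)=\mathsf E_xf\big(x,u+U(t)-m_t(x)+R(t)\big),
$$

so that $\Phi_t(x,z)=\Psi_t(x,m_t(x)+z)$. Let $|\cdot|_t$ denote the supremum over $x$ and over time arguments at most $t$.

**Lemma 4.**

*(i) The function $\mathsf E_x[S(s)S(s')]$ is bounded and Lipschitz in $(s,s')$, uniformly in $x,m,\Gamma$. For $s,s'\le t$, replacing $(m,\Gamma)$ by $(m',\Gamma')$ changes it by at most*

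$$
C\int_0^t\big(|m-m'|_u+|\Gamma-\Gamma'|_u\big)\,du.
$$

*(ii) The same replacement changes $\Psi_t$ and $\partial_u\Psi_t$ by at most $C|\Gamma-\Gamma'|_t+C\int_0^t|m-m'|_s\,ds$.*

*(iii) If $\Gamma$ is uniformly Lipschitz in time, then $\Psi_t$ and $\partial_u\Psi_t$ are Lipschitz in $t$, uniformly in $(x,u)$.*

*Proof.* The first assertion follows by dominating the spikes by the clock.

For the comparisons, condition on the ring times $t_1,\dots,t_n$ in $[0,t]$ and sum over the marks. Each quantity takes the form

$$
\mathbb E\,g\big(U(t_1),\dots,U(t_n),\,U(t)-m_t(x)\big).
$$

Since the likelihoods sum to $1$, (3.1) bounds the first two derivatives of $g$ by $Cn^2$ in (i) and by $C$ in (ii). In (i), $g$ does not depend on its last argument. By (3.2), the changes are at most

$$
Cn^3\sum_k\big(|m-m'|_{t_k}+|\Gamma-\Gamma'|_{t_k}\big)
\quad\text{and}\quad
C\sum_k|m-m'|_{t_k}+C(n+1)^2|\Gamma-\Gamma'|_t,
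$$

respectively. Averaging over the clock proves (i) and (ii).

For (iii), take $t<t'$. The clock rings in $[t,t']$ with probability $O(t'-t)$. If it does not ring, then $R$ changes by at most $Cn(t'-t)$, and each entry of the covariance matrix above changes by $O(t'-t)$. Apply (3.2) and average. ∎

For a balanced solution, (B2), (B3) and Lemma 4 show that $\Gamma$, $m$ and $\Phi$ are uniformly Lipschitz in time.

## 4. Integrating out the graph

Sections 4–6 assume the hypotheses of Theorem 1. Let $\omega_i(t)$ be the history of neuron $i$ up to time $t$, and let $\mathcal G_t=\sigma(\omega_i(t):i\le N)$. This filtration does not reveal the weights.

**Lemma 5.** *Given $\mathcal G_t$, the rows of $J$ are independent. Relative to its law given the positions, row $i$ has density proportional to*

$$
\ell_{\omega_i(t)}\big(U_i(t_1-),\dots,U_i(t_n-)\big).
$$

*Here $t_1,\dots,t_n$ are the rings of neuron $i$, and $U_i$ is regarded as an affine function of that row, with all the observed spike trains held fixed.*

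*Proof.* The clocks are independent of the positions and weights. Given the positions, weights and ring times, compute the probability of a prescribed collection of marks by multiplying conditional probabilities in chronological order. The result is the product over $i$ of the displayed likelihoods. The $i$th factor involves only row $i$. The rows are independent given the positions, so Bayes' formula proves the claim. ∎

In the filtration $\mathcal G$, the spikes of neuron $i$ have intensity

$$
\hat\lambda_i(t)=\mathbb E[f(x_i,U_i(t)+R_i(t))\mid\mathcal G_t],
$$

and its other rings have intensity $\Lambda-\hat\lambda_i(t)$. As usual, left limits are immaterial in integrals against $dt$.

For the effective neuron, define

$$
\varphi_t(\omega,z)=\frac{\mathbb E\big[f(x,U(t)+R_\omega(t)+z)\,\ell_\omega(U(t_1),\dots,U(t_n))\big]}{\mathbb E\,\ell_\omega(U(t_1),\dots,U(t_n))},
$$

where the expectations are over the Gaussian input only. By Bayes' formula, its history is a Markov jump process with spike rate $\varphi_t(\omega,0)$ and total ring rate $\Lambda$. Moreover $\mathsf E_x\varphi_t(\omega(t),z)=\Phi_t(x,z)$. The function $\varphi$ and its first two derivatives in $z$ are bounded.

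We track the following errors:

$$
\delta_t=m_t^N-m_t,\qquad \varepsilon_i(t)=\hat\lambda_i(t)-\varphi_t(\omega_i(t),0),\qquad A_i(t)=\int_0^t|\delta_{s-}(x_i)|\,dn_i(s),
$$

$$
\Delta_t=|\Gamma^N-\Gamma|_t,\qquad\text{where}\quad \Gamma^N(x;s,s')=\frac1N\sum_j\sigma^2(x,x_j)S_j(s)S_j(s').
$$

Write $\|y\|_N^2=N^{-1}\sum_iy_i^2$, and identify a function on $X$ with its values at the $x_i$. Put

$$
\mathcal A_t=\|A(t)\|_N^2,\qquad \mathcal D_t=\int_0^t\|\varepsilon(s)\|_N^2\,ds,\qquad Q_t=\frac1N\sum_je^{C_1n_j(t)},
$$

where $C_1$ is a sufficiently large constant. Let $\tau_Q=\inf\{t\le T:Q_t>2\mathbb EQ_T\}$, with $\inf\emptyset=\infty$. The law of large numbers gives $\mathbb P(\tau_Q\le T)\to0$.

**Lemma 6.** *Define $e_i(t)=\hat\lambda_i(t)-\varphi_t(\omega_i(t),\delta_t(x_i))$. For $t<\tau_Q$,*

$$
|e_i(t)|\le CA_i(t)+C(1+n_i(t))^3\big(\Delta_t+K^{-1/2}\big).
$$

*Proof.* By Lemma 5, $\hat\lambda_i(t)=[\psi]_V$ with $D=n_i(t)+1$, where

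$$
\psi(u)=f(x_i,u_D+R_i(t)),\qquad V=(U_i(t_1-),\dots,U_i(t_{D-1}-),U_i(t)).
$$

In this expression the histories are fixed and row $i$ has its prior law. Thus $V$ has mean given by $m^N(x_i)$ and covariance given by $\Gamma^N(x_i;\cdot,\cdot)$.

Apply Lemma 3(iii) with $\beta=C/\sqrt K$, $v_j\le C/N$ and $|s_j|_1\le Dn_j(t)$. If $D\le\sqrt K$, replacing $V$ by a Gaussian vector costs at most

$$
\frac{CD^3}{\sqrt K}\cdot\frac1N\sum_jn_j(t)^3e^{Cn_j(t)}\le\frac{CD^3Q_t}{\sqrt K}\le\frac{CD^3}{\sqrt K}.
$$

If $D>\sqrt K$, the final bound is trivial because $\psi$ is bounded.

By Lemma 3(ii), replacing $\Gamma^N$ by $\Gamma$ costs at most $CD^2\Delta_t$. By Lemma 3(i), replacing $m^N$ by $m$ in the first $D-1$ coordinates costs at most $CA_i(t)$. The resulting quotient is $\varphi_t(\omega_i(t),\delta_t(x_i))$. ∎

The next lemma is a law of large numbers that keeps track of the bias of each neuron separately.

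**Lemma 7.** *Let $g$ be a measurable function of a history up to time $t$, with $|g|\le(1+n)^\iota$ and $\iota\in\{0,2\}$. Let $x\mapsto\psi_x$ be a measurable map into the unit ball of a separable Hilbert space. Then*

$$
\frac1N\sum_i\psi_{x_i}g(\omega_i(t))-\int\psi_x\,\mathsf E_xg\,\rho(dx)=\xi+\frac1N\sum_i\psi_{x_i}d_i,
$$

*where $\xi$ and the $d_i$ are $\mathcal G_t$-measurable and*

$$
|d_i|\le C\int_0^t(1+n_i(s))^\iota|\varepsilon_i(s)|\,ds,\qquad \mathbb E\|\xi\|^p\le C_pN^{-p/2}\quad(p\ge2).
$$

*Proof.* Let $V(s,\omega)$ be the expectation of $g$ for the effective history process started from $\omega$ at time $s$. Then $|V|\le C(1+n)^\iota$. Let $\omega^b$ denote $\omega$ with a ring of mark $b$ appended at time $s$. The backward equation reads

$$
\partial_sV(s,\omega)+\varphi_s(\omega,0)V(s,\omega^1)+(\Lambda-\varphi_s(\omega,0))V(s,\omega^0)-\Lambda V(s,\omega)=0.
$$

Evaluating $V$ along the history of neuron $i$ therefore gives

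$$
g(\omega_i(t))=\mathsf E_{x_i}g+M_i(t)+d_i,\qquad
d_i=\int_0^t\varepsilon_i(s)\big[V(s,\omega_i(s)^1)-V(s,\omega_i(s)^0)\big]ds.
$$

Here $M_i$ is a purely discontinuous $\mathcal G$-martingale. It jumps only at the rings of neuron $i$, by at most $C(1+n_i(T))^2$.

The remainder $\xi$ is the sum of a centred average of bounded i.i.d. vectors and of $N^{-1}\sum_i\psi_{x_i}M_i(t)$. Distinct clocks never ring together, so the latter martingale has quadratic variation at most $CN^{-2}\sum_i(1+n_i(T))^5$. The Burkholder–Davis–Gundy (BDG) inequality in Hilbert space bounds the moments of both terms. ∎

If $g$ depends measurably on $t$, these formulas define progressively measurable processes.

**Lemma 8.** *There is a random variable $\zeta\ge0$ with $\mathbb E\zeta\le C(K^{-1}+\sqrt K/N)$ such that, for all $t<\tau_Q$,*

$$
\Delta_t^2\le C(\mathcal D_t+\zeta),\qquad \|e(t)\|_N^2\le C(\mathcal A_t+\mathcal D_t+\zeta). \tag{4.1}
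$$

*Proof.* Take a time grid of mesh at most $1/N$. Take a net in $X$ fine enough that moving $x$ to the nearest net point changes $\sigma^2(x,y)$ by at most $1/N$. By Hölder continuity, both can be chosen of size polynomial in $N$.

For each grid triple $(x,s,s')$, apply Lemma 7 at time $s\vee s'$ to $\Gamma^N(x;s,s')$. Let $\xi^*$ be the largest of the resulting values of $|\xi|$. Choosing $p$ large gives $\mathbb E(\xi^*)^2\le CN^{-2/3}$.

Suppose that $t<\tau_Q$ and $s,s'\le t+1/N$. By the Cauchy–Schwarz inequality and the bound $|\varepsilon_i|\le\Lambda$, the bias term is at most $C\mathcal D_t^{1/2}+CQ_T/N$.

The function $e^{\alpha(s+s')}\Gamma^N(x;s,s')$ is nondecreasing in each time variable, while $e^{\alpha(s+s')}\Gamma(x;s,s')$ is Lipschitz. Bracketing arbitrary times between grid times, and using the net in $X$, we obtain

$$
\Delta_t\le C\big(\mathcal D_t^{1/2}+\xi^*+Q_T/N\big).
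$$

Set $\zeta=(\xi^*)^2+Q_T^2/N^2+1/K$. The bound on $\mathbb E\zeta$ follows from $N^{-2/3}\le K^{-1}+\sqrt K/N$. The estimate for $e$ follows from Lemma 6, since $N^{-1}\sum_i(1+n_i(t))^6\le CQ_t$. ∎

## 5. The energy estimate

By (2.3), (B1) and (B3), the process $\delta$ takes values in $H$ and satisfies

$$
d\delta_t=\big(-\alpha\delta_t-Wq_t+\sqrt K\,B_t\big)dt+d\mathcal M_t, \tag{5.1}
$$

where

$$
B_t=\frac1N\sum_jw_{x_j}\hat\lambda_j(t)-Wr_t,\qquad d\mathcal M_t=\frac{\sqrt K}N\sum_jw_{x_j}\big(dZ_j-\hat\lambda_j\,dt\big).
$$

For a small constant $\varrho>0$, define

$$
t_0=\frac{L_0}{\sqrt K},\qquad \tau_\varrho=\inf\{t\in[t_0,T]:\|\delta_t\|_\infty>\varrho\},\qquad \tau=T\wedge\tau_Q\wedge\tau_\varrho.
$$

**Proposition 9.** *For all sufficiently small $\varrho$, with a threshold independent of $u_0$ and $L_0$,*

$$
\sup_{t\le\tau}\|\delta_t\|_H=O_P(1),\qquad \mathcal A_\tau+\mathcal D_\tau+\int_0^\tau\|\delta_t\|_2^2\,dt=O_P(\theta^2).
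$$

*Proof.* Throughout, $t<\tau$, and we often omit it from the notation.

**Step 1: linearization.** Taylor's formula and the bounds on the derivatives of $\varphi$ give

$$
\hat\lambda_j=\varphi_t(\omega_j,0)+\partial_z\varphi_t(\omega_j,0)\,\delta(x_j)+e_j+O\big(|\delta(x_j)|\wedge|\delta(x_j)|^2\big).
$$

Apply Lemma 7 to $g=\varphi_t(\cdot,0)$ with $\psi_x=w_x\in H$. Apply it again to $g=\partial_z\varphi_t(\cdot,0)$, with $\psi_x$ the Hilbert–Schmidt operator $w_x\otimes k_x:v\mapsto v(x)w_x$. Denote the results by $(\xi^0,d^0)$ and $(\xi^1,d^1)$. Then

$$
B_t=W(a_t\delta)+\xi^0_t+\xi^1_t\delta+\frac1N\sum_jy_jw_{x_j}, \tag{5.2}
$$

where $y_j$ is the sum of $e_j+d_j^0+d_j^1\delta(x_j)$ and the Taylor remainder.

Since $d_j^1$ is bounded, distinguishing the cases $|\delta(x_j)|\le1$ and $|\delta(x_j)|>1$ gives

$$
|d_j^1\delta(x_j)|\le|d_j^1|+C\big(|\delta(x_j)|\wedge|\delta(x_j)|^2\big).
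$$

Also $\|d^0\|_N^2+\|d^1\|_N^2\le C\mathcal D$. Hence (4.1) yields

$$
\|y\|_N\le C(\mathcal A+\mathcal D+\zeta)^{1/2}+C(\|\delta\|_\infty\wedge1)\|\delta\|_N. \tag{5.3}
$$

**Step 2: empirical norms.** Let $\bar\xi$ be the sum of the Hilbert–Schmidt norms of the centred averages of $k_{x_j}\otimes k_{x_j}$ and of $w_{x_j}\otimes w_{x_j}$. Set

$$
\chi_t=\sqrt K\big(\|\xi^0_t\|+\|\xi^1_t\|+\bar\xi\big).
$$

Then $\mathbb E\chi_t^2\le CK/N\le C$.

Put $\beta(x)=\langle P_t\delta,w_x\rangle$. The second inequality in (S) gives $\|\beta\|_2\le C\|\delta\|_2$. Therefore

$$
\|\delta\|_N^2+\|\beta\|_N^2\le C\|\delta\|_2^2+C\bar\xi\,\|\delta\|_H^2. \tag{5.4}
$$

**Step 3: dissipation.** Take the inner product of (5.2) with $P_t\delta$. The first term contributes at most $-c_0\|\delta\|_2^2$. The last contributes at most $\|\beta\|_N\|y\|_N$. By (5.3), for any $\eta>0$ this product is at most

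$$
\big(\eta+C(\|\delta\|_\infty\wedge1)\big)\big(\|\delta\|_N^2+\|\beta\|_N^2\big)+C_\eta(\mathcal A+\mathcal D+\zeta).
$$

Use (5.4), and choose $\eta$ and $\varrho$ small. With $E_t=\langle P_t\delta_t,\delta_t\rangle$, we obtain

$$
2\sqrt K\langle P_t\delta,B_t\rangle\le-c_0\sqrt K\|\delta\|_2^2+C\gamma_tE_t+C\chi_t^2+C\sqrt K(\mathcal A+\mathcal D+\zeta),
$$

where

$$
\gamma_t=1+\chi_t+\sqrt K\,\mathbf 1_{\{\|\delta_t\|_\infty>\varrho\}}.
$$

Now apply Itô's formula to $E_t$, using (5.1). The derivative of $P_t$ contributes at most $CE_t$ to the drift. The compensator of the squared jumps contributes at most $CK/N$. By (S),

$$
2|\langle P_t\delta,Wq_t\rangle|\le\tfrac12c_0\sqrt K\|\delta\|_2^2+CK^{-1/2}.
$$

Thus the drift of $E_t$ is at most

$$
-\tfrac12c_0\sqrt K\|\delta\|_2^2+C\gamma_tE_t+C\sqrt K(\mathcal A+\mathcal D)+C\pi_t, \tag{5.5}
$$

where $\pi_t=\chi_t^2+K/N+K^{-1/2}+\sqrt K\zeta$.

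**Step 4: closing the estimate.** The drift of $\mathcal A$ is

$$
\frac\Lambda N\sum_i\big(2A_i|\delta(x_i)|+\delta(x_i)^2\big)\le C(\mathcal A+\|\delta\|_N^2).
$$

Since $|\varepsilon_i|\le C|\delta(x_i)|+|e_i|$, (4.1) gives $\mathcal D'\le C(\|\delta\|_N^2+\mathcal A+\mathcal D+\zeta)$. Define

$$
\mathcal E_t=E_t+c_1\sqrt K\Big(\mathcal A_t+\mathcal D_t+\int_0^t\|\delta_s\|_2^2\,ds\Big).
$$

For small $c_1>0$, (5.4) and (5.5) show that the drift of $\mathcal E$ is at most $C\gamma_t\mathcal E_t+C\pi_t$.

The nonnegative process $Y_t=\mathcal E_t\exp(-C\int_0^t\gamma_s\,ds)$ therefore has drift at most $C\pi_t$ before $\tau$. By localization and Fatou's lemma, every stopping time $\tau'\le\tau$ satisfies

$$
\mathbb EY_{\tau'}\le E_0+C\,\mathbb E\int_0^T\pi_t\,dt\le C\sqrt K\theta^2.
$$

Here $\pi$ is used only as an upper bound for the drift, so it need not be adapted. Stopping at the first passage of $Y$ above a given level shows that $\sup_{t\le\tau}Y_t=O_P(\sqrt K\theta^2)$.

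Finally,

$$
\int_0^\tau\gamma_t\,dt\le T+\int_0^T\chi_t\,dt+L_0=O_P(1).
$$

Hence $\sup_{t\le\tau}\mathcal E_t=O_P(\sqrt K\theta^2)$. Since $\sqrt K\theta^2$ is bounded, both claims follow. ∎

## 6. The fast time scale and the proof of Theorem 1

It remains to show that $\delta$ stays small in the supremum norm. Proposition 9 does not give this when $K\asymp N$. Also, if $W$ has infinite rank, the fast equation need not relax exponentially. We use the following substitute.

**Lemma 10.** *Let $\varrho$ be sufficiently small. If $v'=F_t(v)$ and $\|v\|_\infty\le2\varrho$ on $[0,L]$, then*

$$
\|v(L)\|_H\le C\|v(0)\|_H,\qquad \|v(L)\|_2^2\le CL^{-1/2}\|v(0)\|_H^2,
$$

*with $C$ independent of $t$ and $L$.*

*Proof.* We have $DF_t(v)g=W(\partial_z\Phi_t(\cdot,v)\,g)$ and $\|\partial_z\Phi_t(\cdot,v)-a_t\|_\infty\le C\varrho$. For small $\varrho$, the two inequalities in (S) give

$$
\langle P_tg,DF_t(v)g\rangle\le-\tfrac12c_0\|g\|_2^2.
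$$

Integrating along the segment from $0$ to $v$ gives

$$
\langle P_tv,F_t(v)\rangle\le-\tfrac12c_0\|v\|_2^2.
$$

Write $|g|^2=\langle P_tg,g\rangle$. By the second display, $|v|$ is nonincreasing and $c_0\int_0^L\|v\|_2^2\le|v(0)|^2$. By the first display and the equation $v''=DF_t(v)v'$, the quantity $|v'|$ is nonincreasing too. Since $|v'|=|F_t(v)|\le C\|v\|_2$,

$$
L|v'(L)|^2\le\int_0^L|v'|^2\le C|v(0)|^2.
$$

Therefore $\frac12c_0\|v(L)\|_2^2\le|v(L)|\,|v'(L)|\le CL^{-1/2}|v(0)|^2$. ∎

Fix $\varrho$ small enough for Proposition 9 and Lemma 10. The lemma has two consequences.

**(F1)** There is $\eta_0>0$ such that every solution of (2.4) with $\|v(0)\|_H\le2\eta_0$ satisfies $\|v\|_\infty\le\varrho/2$ at all later times. This follows from the first bound and continuity, and it defines the constant $\eta_0$ of Theorem 1.

**(F2)** For all $b,\eta>0$ there is $L$ with the following property. If $\|v(0)\|_H\le b$ and $\|v\|_\infty\le2\varrho$ on $[0,L]$, then $\|v(L)\|_\infty\le\eta$. Indeed, a bounded sequence in $H$ that tends to $0$ in $L^2(\rho)$ tends to $0$ uniformly, because $H\subset C(X)$ is compact and $\rho$ has full support.

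Next we show that the network follows the fast equation on all short windows simultaneously. Let $v^s$ solve $v'=F_s(v)$ with $v^s(0)=\delta_s$.

**Lemma 11.** *For each fixed $L$,*

$$
\sup\Big\{\big\|\delta_t-v^s\big(\sqrt K(t-s)\big)\big\|_H:\ 0\le s\le t\le\tau,\ t-s\le L/\sqrt K\Big\}=o_P(1).
$$

*Proof.* The maps $F_s$ are uniformly Lipschitz on $H$. By Gronwall's lemma, it suffices to show that

$$
\delta_t-\delta_s-\sqrt K\int_s^tF_s(\delta_u)\,du=o_P(1)
$$

in $H$, uniformly over these windows. By Proposition 9, we may work on the event $\sup_{u\le\tau}\|\delta_u\|_H\le b$, for a fixed large $b$. We go through the terms of (5.1).

The terms $-\alpha\delta-Wq$ contribute $O(K^{-1/2})$. Replacing $F_u$ by $F_s$ also costs $O(K^{-1/2})$, because $\Phi$ is Lipschitz in time.

For the martingale, cut $[0,T]$ at the multiples of $K^{-1/2}$. On each piece, the quadratic variation of $\mathcal M$ is at most $CK/N^2$ times a Poisson variable of mean at most $\Lambda N/\sqrt K$. By BDG, the fourth moment of the oscillation of $\mathcal M$ on a piece is at most $CK/N^2$. The sum over the pieces is $O(K^{3/2}/N^2)$, which tends to $0$. Each window meets at most $L+2$ pieces.

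For the remaining term, write

$$
B_u-F_u(\delta_u)=\frac1N\sum_je_j(u)w_{x_j}+\Xi_u(\delta_u),
$$

where

$$
\Xi_u(v)=\frac1N\sum_j\varphi_u(\omega_j(u),v(x_j))\,w_{x_j}-W\Phi_u(\cdot,v).
$$

By (4.1) and Proposition 9, the sum involving $e_j$ is $O_P(\theta)$, uniformly in $u<\tau$.

The map $\Xi_u$ is Lipschitz from $C(X)$ to $H$, with a deterministic constant. Given $\eta>0$, cover the ball $\{\|v\|_H\le b\}$ by finitely many supremum-norm balls of radius $\eta$, with centres $v_1,\dots,v_k$. Lemma 7, applied to each centre, gives

$$
\|\Xi_u(\delta_u)\|_H\le C\eta+C\mathcal D_\tau^{1/2}+\sum_{l\le k}\|\xi_u^{(l)}\|_H,\qquad \mathbb E\|\xi_u^{(l)}\|_H^2\le C/N.
$$

On every window, the Cauchy–Schwarz inequality gives

$$
\sqrt K\int_s^t\|\xi_u^{(l)}\|_H\,du\le\Big(L\sqrt K\int_0^T\|\xi_u^{(l)}\|_H^2\,du\Big)^{1/2}=o_P(1).
$$

The total contribution of $B_u-F_u(\delta_u)$ is thus at most $CL\eta+o_P(1)$. Since $\eta$ is arbitrary, the lemma follows. ∎

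### Proof of Theorem 1

**No exit.** We first show that $\mathbb P(\tau_\varrho\le T)\to0$. Work on the event

$$
\{\tau_Q>T\}\cap\Big\{\sup_{t\le\tau}\|\delta_t\|_H\le b\Big\},
$$

whose probability is close to $1$ when $b$ and $N$ are large. Choose $L$ from (F2) with $\eta=\varrho/2$. Lemma 11 on $[0,t_0]$ gives $\|\delta_{t_0}\|_H\le\eta_0+o_P(1)$.

Suppose that $\tau_\varrho\le T$. Then $\tau=\tau_\varrho$, and $\|\delta_\tau\|_\infty\ge\varrho$ by right continuity. Outside an event of vanishing probability, one of the following applies.

* If $\tau\le t_0+L/\sqrt K$, apply Lemma 11 with $s=t_0$. By (F1), $\|\delta_\tau\|_\infty\le\varrho/2+o_P(1)$.
* Otherwise, put $s=\tau-L/\sqrt K>t_0$. On $[s,\tau)$ we have $\|\delta\|_\infty\le\varrho$. Lemma 11 and continuity of $v^s$ then give $\|v^s\|_\infty\le2\varrho$ on $[0,L]$. By (F2) and Lemma 11, again $\|\delta_\tau\|_\infty\le\varrho/2+o_P(1)$.

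Both conclusions contradict $\|\delta_\tau\|_\infty\ge\varrho$. Letting $b\to\infty$, we find that $\tau_Q\wedge\tau_\varrho>T$ with probability tending to $1$. Hence Proposition 9 holds with $T$ in place of $\tau$.

**(a)** The integral bound is now part of Proposition 9. For the uniform bound, repeat the second case above on $[t-L/\sqrt K,t]$, for $t\ge t_*$, with arbitrary $\eta$ in (F2).

**(b)** By Lemma 7 and the Cauchy–Schwarz inequality, the error is at most $|\xi|+C(Q_T\mathcal D_T)^{1/2}$. This is $O_P(\theta)$, since $N^{-1/2}\le\theta$.

**(c)** By Lemma 5, the summands are independent given $\mathcal G_T$. Replacing them by their conditional expectations costs $O_P(N^{-1/2})$.

Let $g(\omega)$ be the conditional expectation of $G$ for the effective neuron, given its history $\omega$. Repeat the proof of Lemma 6 with $k$ additional coordinates instead of one. On $\{\tau_Q>T\}$, the $i$th conditional expectation differs from $g(\omega_i(T))$ by at most

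$$
CA_i(T)+C\sum_l\|\delta_{s_l}\|_\infty+C(1+n_i(T))^3\big(\Delta_T+K^{-1/2}\big).
$$

The average of these bounds is $o_P(1)$, by (a), Proposition 9 and (4.1). Apply Lemma 7 to $g$ to conclude.

**(d)** Let $g$ be a measurable function of $k$ histories with $|g|\le1$. Use the backward equation for $k$ independent effective neurons, as in Lemma 7, and take expectations. The expectations of $g$ under the two laws differ by at most

$$
2\sum_{i\le k}\mathbb E\int_0^T|\varepsilon_i(t)|\,dt\le2k\sqrt T\;\mathbb E\,\mathcal D_T^{1/2},
$$

where we used exchangeability. Since $\mathcal D_T$ is bounded and tends to $0$ in probability, the right side tends to $0$. It does not depend on $g$. ∎

## 7. Proof of Theorem 2

### Existence and uniqueness

Let $\Gamma^*=\|\sigma^2\|_\infty\,\mathbb E\,n_1(T)^2$. This bounds the right side of (B2) for any pair $(m,\Gamma)$.

If $|\Gamma|\le\Gamma^*$, the variable $U(t)-m_t(x)+R(t)$ has bounded second moment, uniformly in $t,x$ and $m$. Since $\partial_uf>0$ and $X$ is compact, there are $u^*$ and $a_->0$, independent of $(m,\Gamma)$, such that

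$$
\Psi_t(x,-u^*)<r_t(x)<\Psi_t(x,u^*),\qquad \partial_u\Psi_t(x,u)\ge a_-\quad(|u|\le u^*).
$$

Consider the complete space of measurable pairs with $|m|\le u^*$ and $|\Gamma|\le\Gamma^*$, where each $\Gamma(x;\cdot,\cdot)$ is a covariance. Map $(m,\Gamma)$ to $(\tilde m,\tilde\Gamma)$, where $\tilde m_t(x)$ solves $\Psi_t(x,\tilde m_t(x))=r_t(x)$ and $\tilde\Gamma$ is the right side of (B2). By Lemma 4,

$$
|\tilde m-\tilde m'|_t\le C|\Gamma-\Gamma'|_t+C\int_0^t|m-m'|_u\,du,
$$

$$
|\tilde\Gamma-\tilde\Gamma'|_t\le C\int_0^t\big(|m-m'|_u+|\Gamma-\Gamma'|_u\big)du.
$$

The map is a contraction for the norm $\sup_te^{-\lambda t}(\eta|m|_t+|\Gamma|_t)$, if we first choose $\eta$ small and then $\lambda$ large. Every bounded solution lies in this space, so existence and uniqueness follow.

The gain $a_t(x)=\partial_u\Psi_t(x,m_t(x))$ lies between $a_-$ and $a_+=\sup\partial_uf$. By Lemma 4, $\Gamma$, $\Psi$ and $\partial_u\Psi$ are Lipschitz in time. Hence so are $m$ and $a$. Equation (B1) holds by the choice of $I$. It remains to verify (B3) and (S).

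### Part (1)

Equation (B3) holds with $q=W^{-1}(\partial_tm+\alpha m)$. Give $H=\mathbb R^X$ the Euclidean inner product. For a matrix $A$ whose eigenvalues have negative real parts, put

$$
\mathcal P(A)=\int_0^\infty e^{uA^*}e^{uA}\,du,\qquad\text{so that}\qquad \mathcal P(A)A+A^*\mathcal P(A)=-\mathrm{Id}.
$$

On any compact set of such matrices, $\mathcal P$ is Lipschitz and uniformly positive definite. Thus $P_t=\mathcal P(W\operatorname{diag}a_t)$ satisfies (S).

### Part (2): regularity

Put $c_t(x)=\Gamma(x;t,t)$. Convolution with $\sigma^2$ maps $L^2$ boundedly into $H^{2s}$. By (B2) and Lemma 4(i), the map $t\mapsto c_t$ is therefore Lipschitz into $H^{2s}$.

Since $h=0$, the mean $m_t(x)$ solves

$$
\mathbb E f\big(x,m_t(x)+\sqrt{c_t(x)}\,\mathcal N\big)=r_t(x),
$$

where $\mathcal N$ is standard normal. The left side is smooth in $(m,c)\in\mathbb R\times[0,\infty)$, because it solves the heat equation with smooth data. Its derivative in $m$ is positive. For each type, $m$ is thus a smooth function of $(r,c)$ on the relevant compact range.

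Composition with a smooth function is locally Lipschitz on $H^{2s}$, since $2s>d/2$. Hence $t\mapsto m_t$ is Lipschitz into $H^{2s}$. The operator $W:L^2\to H^{2s}$ is an isomorphism, so (B3) holds with $q=W^{-1}(\partial_tm+\alpha m)$.

### Part (2): stability

Equip $H=H^s$ with the norm $\|v\|_H^2=\sum_\nu\mu_\nu^{-1}|\hat v_\nu|^2$. If $P_t$ is a Fourier multiplier with uniformly bounded Hermitian symbols $P_{t,\nu}$, then

$$
\langle P_tv,Wg\rangle=\sum_\nu\hat v_\nu^{\,*}P_{t,\nu}M_\nu\hat g_\nu. \tag{7.1}
$$

This gives the second inequality in (S).

In case (ii), uniqueness and translation invariance show that $a_t$ depends only on the type. Take $P_{t,\nu}=\mathcal P(M_\nu\operatorname{diag}a_t)$. Then (7.1) gives $\langle P_tv,W(a_tv)\rangle=-\frac12\sum_\nu|\hat v_\nu|^2$, as required.

In case (i), write $M=M_\nu$, $D=\det M>0$ and $\beta=M_{EI}/M_{II}$. Take the constant positive definite symbol

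$$
P=\begin{pmatrix}1&-\beta\\-\beta&\beta^2+\dfrac{\beta D}{M_{II}M_{IE}}\end{pmatrix}.
$$

By (7.1) and Parseval's identity, $\langle Pv,W(a_tv)\rangle$ is the integral over the torus of $v^\top PM\operatorname{diag}(a_E,a_I)v$, where $a_A=a_t(z,A)$. Direct multiplication gives

$$
v^\top PM\operatorname{diag}(a_E,a_I)\,v
=-\frac D{M_{II}}\left[a_E(v_E-\beta v_I)^2+\frac{\beta\,\big(M_{II}^2a_I-M_{EI}M_{IE}a_E\big)}{M_{II}M_{IE}}\,v_I^2\right].
$$

By the hypothesis and the bound $a_E\ge a_-$, this is at most $-c|v|^2$. This proves the first inequality in (S). ∎
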